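\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\codim}{\operatorname{codim}}
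\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bX}{\overline{X}}
\newcommand{\bW}{\overline{W}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\tA}{\widetilde{A}}

\title{Nef cones and fibrations of log Fano pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Log Fano manifolds $(X,D)$ of a given dimension do not form a bounded
family. We prove that, nevertheless, only finitely many triples
$(\Pic(X),\Nef(X),-(K_X+D))$ occur in each dimension. As a consequence,
every log Fano manifold has a contraction onto a variety of smaller
dimension whose general fibers lie in a fixed bounded family. In
particular, those without a fibration are bounded. We prove the same
fibration theorem for $\Q$-factorial plt log Fano pairs of bounded
Cartier index.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{log Fano manifold} consists of a smooth projective variety $X$ and
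a reduced simple normal crossing divisor $D$ such that $L:=-(K_X+D)$ is
ample. If $D=0$, then these varieties form a bounded family in each
dimension, by Koll\'ar, Miyaoka and Mori \cite{KMM}. Birkar \cite{Bir}
extended this to $\epsilon$-lc log Fano pairs for any $\epsilon>0$.
Boundedness fails once a coefficient of the boundary is equal to one (see
\cite{Mae} and the introductions of \cite{Ft1,LM}). Already for log Fano
threefolds, the degree and the Betti numbers are unbounded (Example
\ref{quadric}). We formulate the question of what remains true as follows.

\begin{problem}[boundedness problem]\label{prob}
Fix a positive integer $n$.
\begin{enumerate}
\item Do the $n$-dimensional log Fano manifolds have only finitely many
nef cones? Is at least the number of their extremal rays bounded?
\item Do they form a bounded family if we exclude those with a fibration?
\end{enumerate}
\end{problem}

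\begin{remark}
Log Fano manifolds with $D\neq 0$ are classified when $n\leq 3$
\cite{Mae}, when $L$ is highly divisible \cite{Ft1}, and when $D$ has $n$
components \cite{LM}. Loginov and Zhou \cite[Theorem 3.4]{LZ} proved
boundedness under a K-semistability hypothesis. Without further
hypotheses, Fujita \cite[Corollary 3.10]{Ft2} bounded the Picard number.
\end{remark}

We answer both questions affirmatively in every dimension.

\begin{thm}[= Theorem \ref{nefthm}]\label{nefintro}
For each $n$, the triples $(\Pic(X),\Nef(X),L)$ of the $n$-dimensional log
Fano manifolds fall into finitely many isomorphism classes. In particular,
the number of contractions of $X$ is bounded in terms of $n$.
\end{thm}

For the second question we also treat singular pairs, in the first case
beyond Birkar's theorem.

\begin{thm}[= Theorem \ref{fibthm}]\label{fibintro}
Fix $n$ and $m$. Let $(X,\Delta)$ be an $n$-dimensional pair which is
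\begin{enumerate}
\item[(a)] a log Fano manifold, or
\item[(b)] a $\Q$-factorial plt log Fano pair with $m(K_X+\Delta)$ Cartier.
\end{enumerate}
Then there is a contraction $f\colon X\to Y$ with $\dim Y<n$ whose general
fibers $(F,\Delta|_F)$ lie in a log bounded family depending only on $n$
and $m$. In case {\rm(b)}, $Y$ lies in a bounded family as well.
\end{thm}

\begin{corollary}[= Corollary \ref{bddcor}]
The pairs in Theorem \ref{fibintro} for which $X$ has no fibration form a
log bounded family.
\end{corollary}

The corollary is false for general lc pairs (Example \ref{cone}). We do
not treat singular dlt pairs with reducible $\lfloor\Delta\rfloor$, and
our bounds are not effective.

In case (b), we extend a contraction from $S=\lfloor\Delta\rfloor$ to $X$
along a $(-S)$-minimal model program (\emph{MMP}). Such programs were used
by Casagrande \cite{Cas} and Fujita \cite{Ft2} to compare Picard numbers.
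In case (a) the components of $D$ may be unbounded, so we compare $X$ with
their intersection $W$, which is a Fano manifold. Since $L$ is Cartier,
the only obstructions to extending sections from $W$ to $X$ come from
curves of $L$-degree one. A Grothendieck--Lefschetz argument \cite{SGA2}
on the Cox ring then leaves finitely many choices for $\Pic(X)$.

The integrality of $L$ is used in a similar way in \cite{Cas,Ft2}. Curves
of degree one in the strata are central in \cite{LM}, where $W$ is a
point. For other results on restricting Cox rings to hypersurfaces, see
\cite{AL,Jow}.

\bigskip

\noindent\textbf{Notation and terminology.}
We work over $\C$ and follow \cite{KM} for singularities of pairs.
Boundaries are $\Q$-divisors. A \emph{contraction} is a surjective
morphism with connected fibers between normal projective varieties. A
contraction $X\to Y$ is a \emph{fibration} if $0<\dim Y<\dim X$. We regard
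classes of curves as linear forms on the Picard group. For a section or
function $f$ on $V$, we write $V_f$ for the open set $\{f\neq0\}$.

\section{Log Fano pairs}

We collect the definitions and the known results that we need.

\begin{definition}
A \emph{log Fano pair} is a projective lc pair $(X,\Delta)$ such that
$L:=-(K_X+\Delta)$ is ample. Its \emph{numerical type} is the isomorphism
class of the triple $(\Pic(X),\Nef(X),L)$, with $L\in\Pic(X)_\Q$.
\end{definition}

\begin{proposition}[{\cite[\S2.3]{Ft1}, \cite[Corollary 1.3.2]{BCHM}}]
Let $(X,D)$ be a log Fano manifold. Then $\Pic(X)$ is a lattice in
$N^1(X)$ and $X$ is a Mori dream space. Every intersection of components
of $D$ is nonempty and irreducible.
\end{proposition}

\begin{thm}[{\cite[Theorems 1.1, 8.1, 9.1 and 11.1]{Fn}}]\label{lc}
Let $V$ be a normal variety of dimension $n$, and let $B\geq0$ be such
that $K_V+B$ is $\Q$-Cartier.
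\begin{enumerate}
\item\label{lc1} If $(V,B)$ is lc and projective, then each
$(K_V+B)$-negative extremal ray is spanned by a curve $C$ with
$-(K_V+B)\cdot C\leq 2n$. Hence $K_V+B+2nH$ is nef for any ample Cartier
divisor $H$.
\item\label{lc2} If $(V,B)$ is lc, then an intersection of lc centers is a
union of lc centers, and a minimal lc center is normal.
\item\label{lc3} Assume that $V$ is projective, that $-(K_V+B)$ is ample,
and that $(V,B)$ is lc in a neighborhood of some lc center. Then $(V,B)$
is lc.
\end{enumerate}
\end{thm}

Part \eqref{lc3} holds because, by the vanishing theorem,
$H^0(\sO_V)=\C$ surjects onto the functions on the disjoint union of the
center and the non-lc locus.

\begin{thm}[{\cite[Theorem 1.1]{Bir}}]\label{bab}
Fix $n$ and $\epsilon>0$. The varieties underlying $n$-dimensional
$\epsilon$-lc log Fano pairs form a bounded family.
\end{thm}

\begin{lemma}\label{spread}
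Fix $n$ and $m$.
\begin{enumerate}
\item\label{spread1} The klt log Fano pairs $(S,B)$ with $\dim S\leq n$
and $m(K_S+B)$ Cartier have finitely many numerical types. The targets of
their contractions form a bounded family.
\item\label{spread2} For Fano manifolds of dimension at most $n$, the
finiteness still holds if we add to the numerical type the degrees of a
suitable finite system of generators of the Cox ring.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairs are $1/m$-lc, hence log bounded by Theorem \ref{bab}. By
Noetherian induction we may consider one family, make a generically finite
base change and shrink the base. We have $\Pic(S)=H^2(S,\Z)$ by the
vanishing theorem, so we may assume that all fibers have the Picard group
of the geometric generic fiber. The finitely many semiample generators of
its nef cone, its extremal curves and its contractions spread out over an
open set. This gives \eqref{spread1}. In the smooth case its Cox ring also
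spreads out, to a family of normal affine varieties containing the
universal torsors with complements of codimension at least two. The
coordinate rings of these varieties are the Cox rings of the fibers.
\end{proof}

\section{Extending a contraction from the boundary}

The next proposition is all that we need for plt pairs.

\begin{proposition}\label{extend}
Let $(X,\Delta)$ be an $n$-dimensional $\Q$-factorial plt log Fano pair
with $S=\lfloor\Delta\rfloor\neq0$. Let $g\colon S\to Y$ be a contraction
and let $P$ be an ample Cartier divisor on $Y$. Assume that, for some
rational $t>0$, the divisor $H:=L-tS$ is ample and $H|_S-2n\,g^*P$ is nef.
Then $g$ extends to a contraction $f\colon X\to Y$.
\end{proposition}

\begin{proof}
Recall that $S$ is normal and connected. By \cite{BCHM} we can run a
$(-S)$-MMP $X=X^0\dashrightarrow\cdots\dashrightarrow X^r$. Let
$\pi_j\colon X^j\to V^j$ be its extremal contractions and $S^j$ the
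transforms of $S$. Since $S^j$ is $\pi_j$-ample, it is never an
exceptional divisor. Thus $\pi_r$ is of fiber type and $\pi_r(S^r)=V^r$.

For a general $\Theta\sim_\Q H$, the pair $(X,\Delta+\Theta)$ is plt and
$K_X+\Delta+\Theta\sim_\Q-tS$. Hence each $(X^j,\Delta^j+\Theta^j)$ is plt
and $S^j$ is normal. Moreover $R^1\pi_{j*}\sO(-S^j)=0$ by
Kawamata--Viehweg vanishing. As in \cite[Proposition 3.6 (2)]{Ft2}, this
gives
\begin{equation}\label{stein}
\pi_{j*}\sO_{S^j}=\sO_{\pi_j(S^j)}.
\end{equation}

\begin{claim}\label{vertical}
If the induced map $g^j\colon S^j\dashrightarrow Y$ is a morphism, then it
contracts every curve in $S^j$ which is contracted by $\pi_j$.
\end{claim}

\begin{proof}[Proof of Claim \ref{vertical}]
Take a common log resolution $p\colon X'\to X$, $q\colon X'\to X^j$, and
let $S'$ be the transform of $S$. Write $K_{X'}+S'+B'=p^*(K_X+\Delta)$ and
$p^*(-tS)=q^*(-tS^j)+E$, where $E\geq0$ by the negativity lemma. The
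divisor $G:=(B'-E)|_{S'}$ has normal crossings and coefficients less than
one, and
\[
K_{S'}+G+p^*H|_{S'}\sim_\Q q^*(-tS^j)|_{S'}.
\]
The pushforward of $G+p^*\Theta|_{S'}$ to $S^j$ is the different of
$(X^j,\Delta^j+\Theta^j)$, so it is effective. Since $\Theta$ is general,
the pushforward of $G$ is effective too. The nef divisor $H|_S-2n\,g^*P$
is semiample, so we can take a general $\Theta'$ in its $\Q$-linear
system. Let $\Xi$ be the pushforward of $G+(p|_{S'})^*\Theta'$. Then
$(S^j,\Xi)$ is klt and
\[
-(K_{S^j}+\Xi)\sim_\Q tS^j|_{S^j}+2n\,(g^j)^*P.
\]
A curve contracted by $\pi_j$ but not by $g^j$ has degree greater than
$2n$ with respect to this divisor. By Theorem \ref{lc} \eqref{lc1},
$(g^j)^*P$ is therefore trivial on every extremal ray of $S^j$ over $V^j$.
\end{proof}

By the claim, \eqref{stein} and induction on $j$, every $g^j$ is a
morphism which factors through $\pi_j(S^j)$. For $j=r$ we obtain a
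morphism $f^r\colon X^r\to V^r\to Y$ extending $g^r$.

Now assume that $f^{j+1}\colon X^{j+1}\to Y$ extends $g^{j+1}$. A curve
contracted by $X^{j+1}\to V^j$ is negative on $S^{j+1}$. So it lies in
$S^{j+1}$ and is contracted by $f^{j+1}$. Hence $f^{j+1}$ factors through
$V^j$ and induces a morphism $f^j$ extending $g^j$. Finally $f:=f^0$ is a
contraction, since $g$ gives a section of the finite part of its Stein
factorization.
\end{proof}

\section{Restricting the Cox ring}

In this section we compare a log Fano manifold with its smallest stratum.

\begin{notation}\label{cox}
Let $(X,D)$ be an $n$-dimensional log Fano manifold with components
$D_1,\dots,D_k$, where $k\geq1$. Put
\[
W:=\bigcap_iD_i,\qquad W_i:=\bigcap_{l\neq i}D_l,\qquad\Lambda:=\Pic(X),
\]
with $W_1=X$ if $k=1$. Then $-K_W=L|_W$; we allow $W$ to be a point.

The Cox ring $R$ of $X$ is a finitely generated factorial
$\Lambda$-graded ring, and it is positively graded by the degree with
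respect to $L$. The torus $T$ with character group $\Lambda$ acts on
$\bX:=\Spec R$. The universal torsor $\pi\colon X^\circ\to X$ is an open
subset of $\bX$. Its complement, the \emph{unstable locus}, has
codimension at least two and is the common zero set of the $R_{lL}$,
$l>0$ (see \cite{ADHL}). Let $s_i\in R$ be the equation of $D_i$, and put
\[
A:=R/(s_1,\dots,s_k),\qquad\bW:=\Spec A.
\]
Let $\nu:=d\log t_1\wedge\dots\wedge d\log t_\rho$, where the $t_i$ are
homogeneous rational functions whose degrees form a basis of $\Lambda$.
We choose them invertible at the generic point of $\pi^{-1}(W)$.
\end{notation}

\begin{lemma}\label{normal}
The sequence $s_1,\dots,s_k$ is regular, and $\bW$ is a normal Gorenstein
variety containing $\pi^{-1}(W)$ as a dense open set.
\end{lemma}

\begin{proof}
Let $(X,B)$ be any log Fano pair and $\overline B$ the closure of
$\pi^*B$. Then $(\bX,\overline B)$ is lc (cf.\ \cite{GOST,KO}). Indeed,
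after enlarging $B$ there is an $l$-canonical form $\omega$ with divisor
$-lB$. Compactify $X^\circ$ to a $(\pr^1)^\rho$-bundle over $X$. There the
divisor of $\pi^*\omega\wedge\nu^{\otimes l}$ is $-l$ times an lc
boundary. So this form has a pole of order at most $l$ along every
divisorial valuation. On $\bX$ its divisor is $-l\overline B$.

Take $B=D+\epsilon\Gamma$, with $\Gamma$ a general member of a multiple of
$L$. Since $\overline\Gamma$ contains the unstable locus, $\bX$ is klt,
hence Gorenstein, and every lc center of $(\bX,\overline D)$ meets
$X^\circ$. By Theorem \ref{lc} \eqref{lc2}, the intersection of the
$\overline D_i$ is the closure of $\pi^{-1}(W)$, and this closure is
normal. It has codimension $k$, so the sequence is regular. Then $A$ is
Gorenstein and generically reduced, hence reduced.
\end{proof}

The following is the point where we use that $L$ is Cartier.

\begin{proposition}\label{val}
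Let $E$ be a $T$-invariant prime divisor on an equivariant resolution of
$\bW$ whose center is unstable. Then the discrepancy of $E$ is
nonnegative. If it is zero, then there is a linear form
$\lambda\colon\Lambda\to\Z$ with $\lambda(L)=1$ such that
$\ord_E(f)=\lambda(\deg f)$ for all homogeneous rational functions
$f\neq0$. In particular, $\bW$ has canonical singularities.
\end{proposition}

\begin{proof}
If $\eta$ is a local generator of $K_X+D$, then the dual generator $\tau$
of $L$ is a function of degree $L$ on the torsor. The forms
$\tau\eta\wedge\nu$ glue to a generator of $\omega_{\bX}(\overline D)$.
Its residue $\Omega$ generates $\omega_{\bW}$ and has the same local
expression, with $\eta$ now a local generator of $K_W$.

Put $v:=\ord_E$. Take a general point $w$ of the center of $v$ on $W$. If
this center is not $W$, choose local coordinates $u_i$ at $w$ with
$v(u_1)\geq1$; otherwise choose any. With $\eta=\bigwedge du_i$ we have
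\[
\Omega=\tau\cdot\prod u_i\cdot\Bigl(\bigwedge d\log u_i\Bigr)\wedge\nu .
\]
A wedge product of logarithmic differentials has at most a simple pole
along $E$. So the discrepancy satisfies
\[
\ord_E\Omega\geq v(\tau)+\sum v(u_i)-1.
\]
Some power $\tau^l$ is the product of a unit at $w$ and an element of
$A_{lL}$, and the latter vanishes on the unstable locus. Hence
$v(\tau)\geq1$ and $\ord_E\Omega\geq0$. If equality holds, then
$v(\tau)=1$ and $v$ is trivial on $\C(W)$. In that case $v(f)$ depends
only on the degree of $f$.
\end{proof}

Let $Z_1,\dots,Z_p$ be the unstable prime divisors of $\bW$. They have
discrepancy zero, so they define distinct linear forms
$\lambda_1,\dots,\lambda_p$ with $\lambda_j(L)=1$. Since $A$ is normal, we
get the following.

\begin{corollary}\label{sections}
For $x\in\Lambda$, we have $A_x=H^0(W,x|_W)$ if $\lambda_j(x)\geq0$ for
all $j$, and $A_x=0$ otherwise. In the first case, every section of $x|_W$
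extends to $X$.
\end{corollary}

We now show that the $\lambda_j$ are classes of curves.

\begin{proposition}\label{lines}
Put $I_j:=\{i\mid\lambda_j(D_i)>0\}$.
\begin{enumerate}
\item\label{lines1} The set $I_j$ is nonempty. If $i\in I_j$, then
$\lambda_j(D_i)=1$, and a dense open subset of $W_i$ is fibered in
complete rational curves of class $\lambda_j$.
\item\label{lines2} If $j\neq j'$ and $I_j\cap I_{j'}\neq\emptyset$, then
through a general point of $W$ there is a nonconstant map $\pr^1\to W$
whose class on $X$ lies in $\lambda_{j'}+\Z\lambda_j$.
\item\label{lines3} The number $p$ is bounded in terms of $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{lines1}
Regard $\lambda=\lambda_j$ as a one-parameter subgroup of $T$. It fixes
$Z_j$ pointwise. At a general point $\zeta\in Z_j$ the variety $\bW$ is
smooth, hence so is $\bX$. There $Z_j$ is cut out by coordinates
$z,s_1,\dots,s_k$, where $z$ is homogeneous of $\lambda$-weight one. The
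subvariety through $\zeta$ defined by $z$ and the $s_i$ with $i\in I_j$
has coordinates of nonpositive weights. All functions of positive weight
vanish on it, so it is unstable. Its codimension is then at least two,
that is, $I_j\neq\emptyset$.

Let $i\in I_j$ and $a:=\lambda(D_i)$. The closure of $\pi^{-1}(W_i)$ has
coordinates of nonnegative weights at $\zeta$. So its coordinate ring is
nonnegatively graded by $\lambda$, and it retracts $T$-equivariantly onto
$Z_j$. A general fiber of the retraction is positively graded and smooth
at its vertex. Hence it is $\af^2=\Spec\C[z,s_i]$, with weights $(1,a)$.
Its point $(1,0)$ is a general point of $\bW$, so it lies in $X^\circ$.

The map $\phi(u):=\pi(1,u)$ extends to $\phi\colon\pr^1\to W_i$. It is
nonconstant, because $\phi(0)\in D_i$ and $\phi(u)\notin D_i$ for general
$u$. The elements of $R_{lL}$ restrict to polynomials in $u$ of degree at
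most $l/a$. Thus $1\leq\deg\phi^*L\leq1/a$. So $a=1$, and the sections of
large multiples of $L$ have no common zero on $\af^2\setminus\{0\}$. It
follows that $\phi$ has class $\lambda$. Since $T$ permutes the fibers of
the retraction, the resulting curves in $W_i$ are equal or disjoint.

The closure of this family has only irreducible and reduced members, as
$\lambda(L)=1$. After normalization we get a $\pr^1$-bundle $\sU\to Q$
over a projective variety \cite[II.2.12]{Kol} and a birational morphism
$e\colon\sU\to W_i$.

\eqref{lines2}
Let $i\in I_j\cap I_{j'}$, and let $C'\subset W_i$ be a general curve of
the family of class $\lambda_{j'}$. Pull back $\sU$ to the normalization
of $C'$. We get a ruled surface with fiber class $\lambda_j$ and a section
of class $\lambda_{j'}$. The horizontal part of the pullback of $W$ is
another section, and it gives the required map.

\eqref{lines3}
Fix $i$ and consider the $j$ with $i\in I_j$. If a member of the family
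lies in $W$, then $\lambda_j$ is the class of a curve of anticanonical
degree one on $W$. By Lemma \ref{spread} there are boundedly many such
classes.

Otherwise $\Sigma:=e^*W$ is a section of $\sU\to Q$. Suppose that $e$
contracts a curve in $\Sigma$. On the ruled surface over this curve we get
a section of square zero which is orthogonal to the nef and big class
$e^*L$, contradicting the Hodge index theorem. So $\Sigma\to W$ is finite
and birational, hence an isomorphism. The exceptional divisor
$K_{\sU}-e^*K_{W_i}$ has degree zero on the fibers, and it is trivial on
$\Sigma$ by adjunction. Hence it is zero, and we obtain a $\pr^1$-bundle
$\varpi_j\colon W_i\to W$ which is the identity on $W$.

This happens for at most two indices $j$. Indeed, the kernel of
$\Pic(W_i)\to\Pic(W)$ is then generated by a class $\xi$ of degree $\pm1$
on the fibers of each $\varpi_j$. For $H$ ample on $W$ and $j\neq j'$, the
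class $\varpi_j^*H-\varpi_{j'}^*H$ is a multiple of $\xi$, and its degrees
on the two kinds of fibers have opposite signs. Three signs cannot be
pairwise opposite.
\end{proof}

\section{Lifting divisor classes}

We keep Notation \ref{cox}. In this section we embed $\Lambda$ into a
lattice built from $W$ and determine it up to bounded index.

\begin{notation}\label{big}
Put $\tL:=\Pic(W)\oplus\Z^p$ and $\tA:=\Cox(W)[z_1,\dots,z_p]$, graded by
$\tL$. We write elements of $\tL$ as $y=(y_W,y_1,\dots,y_p)$. The map
\[
\Lambda\to\tL,\qquad x\mapsto(x|_W,\lambda_1(x),\dots,\lambda_p(x))
\]
is injective, because for $x$ in its kernel both $x$ and $-x$ are
effective by Corollary \ref{sections}. We regard it as an inclusion. Then
$L=(-K_W,1,\dots,1)$ and $A=\bigoplus_{x\in\Lambda}\tA_x$. For $y\in\tL$
put
\[
M(y):=\bigoplus_{x\in y+\Lambda}\tA_x .
\]
This is the reflexive $A$-module of the divisor
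\begin{equation}\label{divisor}
\overline{\pi^*\dv\theta}+\sum y_jZ_j,
\end{equation}
where $\theta$ is a rational section of $y_W$. We get a homomorphism
$\tL\to\Cl(A)$. Its kernel is $\Lambda$, since a homogeneous generator of
a free $M(y)$ is a unit of $\tA$. We say that $y$ is \emph{Cartier} or
\emph{$\Q$-Cartier} at a point of $\bW$ if \eqref{divisor} is.

Fix homogeneous generators $g_1,\dots,g_N$ of $\tA$, consisting of the
$z_j$ and those of Lemma \ref{spread} \eqref{spread2}. Consider the
following subspaces of $\tL_\Q$:
\begin{itemize}
\item those spanned by $L$ and some of the $\deg g_l$;
\item the hyperplanes $\{\gamma(y_W)=y_j+y_{j'}\}$, where $\gamma$ is the
class of a curve of anticanonical degree two on $W$.
\end{itemize}
Let $\Lambda'$ be the intersection of $\tL$ with all those subspaces in
this finite list which contain $\Lambda$.
\end{notation}

Our aim is to show that $2\Lambda'\subset\Lambda$. We start with a graded
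form of Grothendieck's argument in \cite{SGA2}. For $a\in\Z_{\geq0}^k$ put
$D_a:=\sum a_iD_i$.

\begin{lemma}\label{lef}
Let $M=M(y)$, let $U\subset\bW$ be the open set where $M$ is invertible,
and let $Z:=\bW\setminus U$. Assume that $M|_U$ extends to a line bundle
on the formal completion of $\bX$ along $U$, with homogeneous transition
functions. Assume also that one of the following holds:
\begin{enumerate}
\item\label{lef1} $\codim Z\geq3$;
\item\label{lef2} $H^1(U,M)_{x-D_a}=0$ for all $a$ and all $x$ with
$M_x\neq0$.
\end{enumerate}
Then $y\in\Lambda$.
\end{lemma}

\begin{proof}
Take the \v{C}ech complexes of the extensions to the finite order
neighborhoods of $U$, for a finite invariant affine cover, and pass to the
limit in each degree. The resulting complex of graded $R$-modules is
filtered by the order in $s=(s_1,\dots,s_k)$. By Lemma \ref{normal}, its
spectral sequence consists of $A[s]$-modules and starts with $M[s]$ and
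$H^1(U,M)[s]$ in cohomological degrees $0$ and $1$. Let
\[
M[s]=K_1\supset K_2\supset\cdots,\qquad
0=B_0\subset B_1\subset\cdots\subset H^1(U,M)[s]
\]
be its cycles and boundaries, so that $K_r/K_{r+1}\simeq B_r/B_{r-1}$.

In case \eqref{lef1}, the module $H^1(U,M)=H^2_Z(M)$ is finitely generated
by \cite[VIII, 2.3]{SGA2}, and it is supported on $Z$. So both chains
stabilize, and $M[s]/K_\infty$ is killed by a power of the ideal of $Z$.
In case \eqref{lef2}, all differentials vanish on $M$ for degree reasons,
so $K_\infty=M[s]$ and $B_r=0$.

In both cases the spectral sequence converges in degree zero. Thus the
module $\mathcal N$ of formal sections has associated graded module
$K_\infty$. Each $\Lambda$-homogeneous piece of $M[s]$ is finite
dimensional, so $\mathcal N$ is a finitely generated $R$-module. For each
$u\in U$ there is a homogeneous $\sigma\in\mathcal N$ whose image
generates $M$ at $u$. Comparing associated graded modules, we see that
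$R\sigma\simeq R$ and that $u$ is not in the support of
$\mathcal N/R\sigma$. So $\mathcal N$ is invertible near $U$ and restricts
to $M|_U$. Its reflexive hull is free because $R$ is factorial. Hence
$M|_U$ is trivial, and $M$ is free.
\end{proof}

To check the hypotheses, we study $\bW$ in codimension at most three.

\begin{notation}\label{faces}
Let $\sC\subset\Lambda_\R$ be the cone spanned by the degrees of $A$. A
face $\Phi$ of $\sC$ defines a closed subvariety
$Z_\Phi:=\Spec\bigoplus_{x\in\Phi}A_x$ of $\bW$. Put
$J(\Phi):=\{j\mid\lambda_j|_\Phi=0\}$.

Let $f\in A_x$ be nonzero, with $x$ in the relative interior of $\Phi$. By
Corollary \ref{sections}, the degree zero part of $A[1/f]$ is $\sO(W_f)$.
This is a finitely generated ring whose dimension is the Iitaka dimension
$\kappa(x|_W)$. With $\delta(\Phi):=\dim W-\kappa(x|_W)$, we have
\begin{equation}\label{codim}
\codim Z_\Phi=\codim\Phi+\delta(\Phi).
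\end{equation}
In particular, each $\sC\cap\lambda_j^\perp$ is a facet with $\delta=0$.

Assume that $\delta(\Phi)=1$. The generic fiber of
$W_f\to\Spec\sO(W_f)$ is a curve without nonconstant functions, so it is
complete. Hence a general fiber $\gamma$ is a smooth rational curve with
$\gamma(L)=2$. It is the only curve through a general point of $W$ on
which $\Phi$ is trivial. It is positive on big classes, so it is not
proportional on $\Lambda$ to any $\lambda_j$.

We call $\Phi$ \emph{positive} if there is $a\in\Z^k_{\geq0}$ such that
$\lambda_j(D_a)>0$ for all $j\in J(\Phi)$.
\end{notation}

\begin{lemma}\label{cartier}
Let $\zeta$ be the generic point of an invariant subvariety of $Z_\Phi$.
Assume that the degrees of the homogeneous elements not vanishing at
$\zeta$ span the same subspace as $\Phi$. Let $y\in\tL$ satisfy $y_j=0$
for all $j\in J(\Phi)$. Then $y$ is Cartier at $\zeta$ in each of the
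following cases:
\begin{enumerate}
\item $\delta(\Phi)=0$, and $\zeta$ has codimension at most one in
$Z_\Phi$;
\item $\delta(\Phi)=1$, $\gamma(y_W)=0$, and $\zeta$ is the generic point
of $Z_\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be a product of homogeneous elements not vanishing at $\zeta$
whose degrees span that subspace. Then $f$ vanishes on $Z_j$ for
$j\notin J(\Phi)$. The fibers of $(Z_\Phi)_f\to\Spec\sO(W_f)$ are orbits
of dimension $\dim\Phi$. So the image $\mathfrak p$ of $\zeta$ has height
at most one in the first case, and it is zero in the second. By
\eqref{divisor}, it suffices to find $h\in\sO(W_f)\setminus\mathfrak p$
such that $y_W$ is trivial on $W_f\cap\{h\neq0\}$.

If $\mathfrak p=0$, this is possible because $y_W$ is trivial on the
generic fiber of $W_f\to\Spec\sO(W_f)$. Assume that $\mathfrak p$ has
height one. The ring $\sO(W_f)$ has fraction field $\C(W)$ and is the
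intersection of the local rings of the prime divisors of $W_f$. So
$\sO(W_f)_{\mathfrak p}=\sO_{W,G}$ for one such divisor $G$. The ideal in
$\sO(W_f)$ of any other prime divisor $G'$ is not contained in
$\mathfrak p$, since otherwise $\sO_{W,G}\subset\sO_{W,G'}$. Choose
$\theta$ to be a generator along $G$, and $h\notin\mathfrak p$ vanishing
on the support of $\dv\theta$ in $W_f$.
\end{proof}

\begin{lemma}\label{positive}
Let $\Phi$ be a positive face and $J=J(\Phi)$.
\begin{enumerate}
\item\label{positive1} If $\delta(\Phi)=0$, then the $\lambda_j$ with
$j\in J$ are linearly independent. If moreover $|J|\leq2$, then they
define a surjection $\Lambda\to\Z^J$.
\item\label{positive2} If $\delta(\Phi)=1$, $\codim\Phi=2$ and
$J=\{j,j'\}$ with $j\neq j'$, then $\gamma=\lambda_j+\lambda_{j'}$ on
$\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
First assume that the sets $I_j$, $j\in J$, are disjoint. Put
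$\alpha_j:=\sum_{i\in I_j}a_i$. By Proposition \ref{lines}
\eqref{lines1}, positivity means that
\[
\alpha_j>\sum_{i\notin I_j}a_i\,|\lambda_j(D_i)|\qquad(j\in J).
\]
So the matrix $\bigl(\lambda_j(\sum_{i\in I_{j'}}a_iD_i)\bigr)_{j,j'}$ is
strictly diagonally dominant, and the $\lambda_j$ are independent. If
$J=\{j,j'\}$ and $\alpha_j\leq\alpha_{j'}$, then the inequality gives an
index $i\in I_{j'}$ with
\begin{equation}\label{triangular}
\lambda_j(D_i)=0,\qquad\lambda_{j'}(D_i)=1.
\end{equation}

\eqref{positive1}
The face $\Phi$ contains a class which is big on $W$. By Proposition
\ref{lines} \eqref{lines2}, the $I_j$ are disjoint. The surjectivity
follows from \eqref{triangular} and $\lambda_j(L)=1$.

\eqref{positive2}
The form $\gamma$ is nonnegative on $\sC$ and zero on $\Phi$. Thus
$\gamma=b\lambda_j+b'\lambda_{j'}$ with $b,b'>0$ and $b+b'=2$. If $I_j$
and $I_{j'}$ are disjoint, then \eqref{triangular} shows that $b$ or $b'$
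is an integer. Otherwise, by Proposition \ref{lines} \eqref{lines2}, a
positive integral multiple of $\gamma$ lies in $\lambda_{j'}+\Z\lambda_j$.
Then $b'\leq1$, and $b\leq1$ by symmetry. In both cases $b=b'=1$.
\end{proof}

The other faces carry no obstruction.

\begin{lemma}\label{weights}
Let $\Phi$ be a face which is not positive, and let $\zeta$ be the generic
point of $Z_\Phi$, of codimension $d$. Let $M=M(y)$ with
$y\in\tL\cap\Lambda_\Q$, and assume that $M_x\neq0$. Then $H^d_\zeta(M)$
has no nonzero element of degree $x-D_a$, for any $a\in\Z^k_{\geq0}$.
\end{lemma}

\begin{proof}
Here degrees are taken modulo the span of $\Phi$. Invert the nonzero
elements of the subring $\bigoplus_{u\in\Phi}A_u$. We obtain a positively
graded normal algebra over the field $\C(Z_\Phi)$, with vertex $\zeta$.
Its canonical module is free with a generator of degree $L$, given by the
form $\Omega$ in Proposition \ref{val}. By graded local duality,
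$H^d_\zeta(M)$ is dual to the localization of $M(-y)\,\Omega$. So all its
degrees $u$ satisfy $\lambda_j(u)\leq-1$ for $j\in J(\Phi)$. Since
$\lambda_j(x)\geq0$, the degree $x-D_a$ would make $\Phi$ positive.
\end{proof}

\begin{proposition}\label{bad}
Let $y\in\Lambda'$, and let $\zeta$ be the generic point of an invariant
subvariety of $\bW$ of codimension $d$. Assume that either
\begin{enumerate}
\item\label{bad1} $d\leq3$ and $y$ is not $\Q$-Cartier at $\zeta$, or
\item\label{bad2} $d=2$ and $2y$ is not Cartier at $\zeta$.
\end{enumerate}
Then $\zeta$ is the generic point of $Z_\Phi$ for a face $\Phi$ which is
not positive. In case \eqref{bad1} we have $d=3$.
\end{proposition}

\begin{proof}
\eqref{bad1}
Among the monomials in the $g_l$ which lie in $A$ and do not vanish at
$\zeta$, choose one, $h$, involving as many $g_l$ as possible. Let
$V\subset\tL_\Q$ be spanned by the degrees of these $g_l$. These degrees
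are Cartier at $\zeta$, since the $g_l$ divide $h$. Let $\mathfrak t$ be
the space of rational one-parameter subgroups of $T$ which fix
$\overline\zeta$ pointwise. If $g$ is a Laurent monomial in these $g_l$
with degree in $\Lambda$, then for large $r$ both $h^rg$ and $h^rg^{-1}$
lie in $A$, and they do not vanish at $\zeta$. It follows that
$\mathfrak t=(V\cap\Lambda_\Q)^\perp$.

If $\Lambda\subset V+\Q L$, then $y\in V+\Q L$ by the definition of
$\Lambda'$, and $y$ would be $\Q$-Cartier at $\zeta$. Hence
$\mathfrak t\cap L^\perp\neq0$.

\begin{claim}\label{face}
The space $\mathfrak t$ is spanned by $\mathfrak t\cap\sC^\vee$, and
$\dim\mathfrak t\geq2$.
\end{claim}

\begin{proof}[Proof of Claim \ref{face}]
Let $\mu\in\mathfrak t\cap L^\perp$ be nonzero and integral. Let $Z^0$ be
its fixed locus in $\bW$, and let $Z^+$ and $Z^-$ be the loci of points
having a limit at $0$ and at $\infty$, respectively. The torus acts freely
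on $X^\circ$, so $Z^0$ is unstable. The elements of $A_{lL}$ are
$\mu$-invariant, so $Z^+$ and $Z^-$ are unstable too.

Consider the closure of $\{(t,w,\mu(t)w)\}$ in $\af^1\times\bW\times\bW$.
Its fiber over $0$ has pure dimension $\dim\bW$, contains the diagonal of
$\overline\zeta$, and lies in $Z^+\times_{Z^0}Z^-$. Take a component
containing that diagonal. Let $Y^+$, $Y^-$ and $Y^0$ be the closures of
its images in $Z^+$, $Z^-$ and $Z^0$. They contain $\zeta$, and
$\dim\bW\leq\dim Y^++\dim Y^--\dim Y^0$. Therefore
\[
\codim Y^++\codim Y^-\leq3.
\]
After changing the sign of $\mu$, we get $Y^+=Z_j$ for some $j$. Then
$\lambda_j\in\mathfrak t$, and $\mu$ is nonnegative on
$\sC\cap\lambda_j^\perp$. So $\mu+r\lambda_j\in\sC^\vee$ for large $r$.
Since $\mu$ was arbitrary and $\lambda_j(L)\neq0$, the claim follows.
\end{proof}

Thus $\Phi:=\sC\cap\mathfrak t^\perp$ is a face of codimension
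$\dim\mathfrak t\geq2$. We have $\zeta\in Z_\Phi$, and the spanning
hypothesis of Lemma \ref{cartier} holds. We apply that lemma to multiples
of $y$ modified by elements of $\Lambda$. By \eqref{codim} there are three
cases.

If $\codim\Phi=2$ and $\delta(\Phi)=0$, then $\Phi$ lies in only two
facets, so the $\lambda_j$ with $j\in J(\Phi)$ are independent. Then $y$
is $\Q$-Cartier at $\zeta$, a contradiction.

In the other two cases $d=3$, and $\zeta$ is the generic point of
$Z_\Phi$. Suppose that $\Phi$ is positive. If $\codim\Phi=3$ and
$\delta(\Phi)=0$, then Lemma \ref{positive} \eqref{positive1} gives the
same contradiction. Let $\codim\Phi=2$ and $\delta(\Phi)=1$. If
$|J(\Phi)|\leq1$, then $\gamma$ and the $\lambda_j$ with $j\in J(\Phi)$
are independent on $\Lambda$. If $|J(\Phi)|=2$, then their only relation
is $\gamma=\lambda_j+\lambda_{j'}$ by Lemma \ref{positive}
\eqref{positive2}, and $y$ satisfies it by the definition of $\Lambda'$.
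Either way $y$ is $\Q$-Cartier at $\zeta$, a contradiction.

\eqref{bad2}
The point $\zeta$ is singular, hence unstable. It is a Du Val singularity,
so it is the center of an invariant divisor of discrepancy zero. By
Proposition \ref{val}, $\zeta$ is the generic point of $Z_\Phi$ with
$\Phi=\sC\cap\lambda^\perp$. If $\delta(\Phi)=1$, then $\Phi$ is a facet
and $J(\Phi)=\emptyset$. Lemma \ref{cartier} then shows that
$2y-\gamma(y_W)L$ is Cartier at $\zeta$, a contradiction. So
$\delta(\Phi)=0$ and $\codim\Phi=2$. If $\Phi$ were positive, then $y$
would be Cartier at $\zeta$ by Lemmas \ref{positive} \eqref{positive1} and
\ref{cartier}.
\end{proof}

\begin{thm}\label{lattice}
We have $2\Lambda'\subset\Lambda\subset\Lambda'$.
\end{thm}

\begin{proof}
We use the following standard fact. If $M$ is a maximal Cohen--Macaulay
$A$-module and $Z\subset\bW$ is closed of codimension at least $d\geq2$,
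then
\begin{equation}\label{inject}
H^{d-1}(\bW\setminus Z,M)=H^d_Z(M)\hookrightarrow
\bigoplus_\zeta H^d_\zeta(M),
\end{equation}
where $\zeta$ runs over the points of $Z$ of codimension $d$ in $\bW$.

Let $y\in\Lambda'$. We first show that $y\in\Lambda_\Q$. Take $r>0$ such
that $ry$ is Cartier on the whole open set $U$ where $y$ is $\Q$-Cartier.
By Proposition \ref{bad} \eqref{bad1}, the complement of $U$ has
codimension at least three. Lift homogeneous transition functions of
$M(ry)|_U$ order by order in $s$. The obstructions to the cocycle
condition have degree zero, so they lie in the groups
$H^2(U,\sO)_{-D_a}\,s^a$. These groups vanish by \eqref{inject},
Proposition \ref{bad} \eqref{bad1} and Lemma \ref{weights}. Hence
$ry\in\Lambda$ by Lemma \ref{lef} \eqref{lef1}.

Now let $M:=M(2y)$, and let $U$ be the open set where $M$ is invertible.
Its transition functions satisfy $g_{\alpha\beta}^r=h_\alpha/h_\beta$ for
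homogeneous units $h_\alpha$. Lift the $h_\alpha$ to the formal
completion. The unique $r$-th roots of $h_\alpha/h_\beta$ lifting the
$g_{\alpha\beta}$ form a homogeneous cocycle, so $M|_U$ extends. Since
$\bW$ is klt and $2y$ is $\Q$-Cartier, $M$ is Cohen--Macaulay
\cite[Corollary 5.25]{KM}. By \eqref{inject}, Proposition \ref{bad}
\eqref{bad2} and Lemma \ref{weights}, condition \eqref{lef2} of Lemma
\ref{lef} holds. Hence $2y\in\Lambda$.
\end{proof}

\section{Application to the boundedness problem}

We can now answer Problem \ref{prob}. We begin with an example of the
unbounded families that have to be allowed for; such quadric fibrations
are among the threefolds classified in \cite{Mae}.

\begin{example}\label{quadric}
Let $e\geq1$. On $\pr_{\pr^1}(\sO^{\oplus3}\oplus\sO(e))$, let $\xi$ be
the tautological class and $h$ the fiber class. Take fiber coordinates
$x_1,x_2,x_3$ of class $\xi$ and $s$ of class $\xi-eh$. For a binary form
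$q$ of degree $2e$ with simple roots, put
\[
X:=\{x_1^2+x_2^2+x_3^2=s^2q\},\qquad D:=X\cap\{s=0\}.
\]
Both are smooth, and $L=\xi+2h$ is ample. We have $L^3=2e+12$, and the
topological Euler number of $X$ is $8-2e$.
\end{example}

\begin{thm}\label{nefthm}
The $n$-dimensional log Fano manifolds have finitely many numerical types.
\end{thm}

\begin{proof}
By Lemma \ref{spread} we may assume that $D\neq0$. By Lemma \ref{spread}
and Proposition \ref{lines} \eqref{lines3}, there are finitely many
possibilities for $\tL$ together with its decomposition, $L$, $\Nef(W)$
and the list of subspaces in Notation \ref{big}. By Theorem \ref{lattice},
there are finitely many possibilities for $\Lambda\subset\tL$. We fix one
of them and a basis of $\Lambda$.

Call $y\in\Lambda_\Q$ \emph{good} if $y_W$ is ample and all $y_j$ are
positive. This is an open condition which depends only on the fixed data,
and $L$ is good. So there is a rational $\epsilon>0$, depending only on
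these data, such that $\frac14L\pm\epsilon x$ is good for each basis
element $x$.

By Corollary \ref{sections}, we can lift general members of large
multiples of these classes from $W$ to $X$. We obtain effective divisors
$\Gamma_\pm\sim_\Q\frac14L\pm\epsilon x$ with small coefficients such that
$D+\Gamma_++\Gamma_-$ has normal crossings near $W$. The pair
$(X,D+\Gamma_++\Gamma_-)$ is lc near its lc center $W$, and
\[
-(K_X+D+\Gamma_++\Gamma_-)\sim_\Q\tfrac12L.
\]
So it is lc by Theorem \ref{lc} \eqref{lc3}. By Theorem \ref{lc}
\eqref{lc1}, the divisors $K_X+D+\Gamma_\pm+2nL$ are nef. Hence
$2nL\pm\epsilon x$ is nef.

Each extremal ray of $X$ is spanned by a curve $C$ with $L\cdot C\leq2n$.
Then $|x\cdot C|\leq4n^2/\epsilon$ for every basis element $x$. So the
classes of these curves lie in a fixed finite set, and there are finitely
many possibilities for the dual cone $\Nef(X)$.
\end{proof}

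\begin{thm}\label{fibthm}
Fix $n$ and $m$. There is an integer $c>0$ with the following property.
Let $(X,\Delta)$ be a pair of type {\rm(a)} or {\rm(b)} in Theorem
\ref{fibintro}, and put $D:=\lfloor\Delta\rfloor$. Then there is a
contraction $f\colon X\to Y$ with $\dim Y<n$ such that $cL+D$ is
$f$-ample. The general fibers $(F,\Delta|_F)$ of these contractions form a
log bounded family. In case {\rm(b)}, the varieties $Y$ form a bounded
family.
\end{thm}

\begin{proof}
If $D=0$, we take $Y$ to be a point. Assume that $D\neq0$.

(a)
The divisor $H:=2nL-D$ is ample by Theorem \ref{lc} \eqref{lc1}. Write
$H=\sum b_iP_i$ with $b_i\geq0$, where the $P_i$ are the primitive
generators of the extremal rays of $\Nef(X)$. Let $P$ be the sum of those
$P_i$ with $b_i\geq2n(n+1)$, and let $f$ be the contraction defined by the
semiample divisor $P$.

Suppose that $P$ is big. By Kawamata--Viehweg vanishing, $h^0(K_X+lP)$ is
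a nonzero polynomial of degree $n$ in $l\geq1$. So $K_X+(n+1)P$ is
pseudoeffective. Then so is
\[
\bigl(H-2n(n+1)P\bigr)+2n\bigl(K_X+(n+1)P\bigr)=-(2n+1)D,
\]
which is absurd. Hence $\dim Y<n$.

By Theorem \ref{nefthm}, the divisor $c_1L-\sum_iP_i$ is nef for some
$c_1$ depending only on $n$. For a curve $C$ contracted by $f$, we get
\[
-D\cdot C\leq H\cdot C\leq2n(n+1)c_1\,L\cdot C.
\]
This gives the constant $c$.

(b)
By adjunction, $S=D$ underlies a klt log Fano pair as in Lemma
\ref{spread} \eqref{spread1}, with polarization $L|_S$. Put $t:=1/(2nm)$.
Theorem \ref{lc} \eqref{lc1}, applied to $(X,\Delta-S)$ and $mL$, shows
that $H:=L-tS$ is ample. Write $H|_S=\sum b_iP_i$ with $b_i\geq0$, where
the $P_i$ are the primitive Cartier generators of the extremal rays of
$\Nef(S)$. The sum of those $P_i$ with $b_i\geq2n$ has the form $g^*P$,
for a contraction $g\colon S\to Y$ and an ample Cartier divisor $P$. By
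Proposition \ref{extend}, $g$ extends to a contraction $f\colon X\to Y$.

By Lemma \ref{spread}, $Y$ is bounded and $c_1L|_S-\sum_iP_i$ is nef for
some $c_1$ depending only on $n$ and $m$. Let $C$ be a curve contracted by
$f$. If $C\not\subset S$, then $S\cdot C\geq0$. If $C\subset S$, then
$-tS\cdot C\leq H\cdot C\leq2nc_1\,L\cdot C$. This again gives $c$.

In both cases $(F,(\Delta-\frac1cD)|_F)$ is a log Fano pair whose log
discrepancies are at least $\min\{1/m,1/c\}$. So $F$ is bounded by Theorem
\ref{bab}. The coefficients of $\Delta|_F$ lie in $\frac1m\Z$ and
$-K_F-\Delta|_F$ is ample, so the support of $\Delta|_F$ has bounded
degree.
\end{proof}

\begin{corollary}\label{bddcor}
The pairs in Theorem \ref{fibthm} for which $X$ has no fibration form a
log bounded family.
\end{corollary}

\begin{proof}
In Theorem \ref{fibthm}, $Y$ must be a point.
\end{proof}

\begin{example}\label{cone}
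Let $\Delta$ be the sum of two distinct rulings of $X=\pr(1,1,e)$. Then
$(X,\Delta)$ is a $\Q$-factorial lc pair, and $L=\sO(e)$ is ample and
Cartier with $L^2=e$. Since $\rho(X)=1$, there is no fibration. So ``plt''
cannot be replaced by ``lc'' in Corollary \ref{bddcor}.
\end{example}

Finally, recall from \cite{Ft1} that an \emph{snc Fano variety} is a
connected projective simple normal crossing variety $\mathcal X$ with
$\omega_{\mathcal X}^\vee$ ample.

\begin{corollary}
For each $n$, the triples
$(\Pic(\mathcal X),\Nef(\mathcal X),\omega_{\mathcal X}^\vee)$ of the
$n$-dimensional snc Fano varieties fall into finitely many isomorphism
classes.
\end{corollary}

\begin{proof}
There are at most $n+1$ components $X_i$. They and their intersections
$X_{ij}$ underlie log Fano manifolds, and $\Pic(\mathcal X)$ is the kernel
of $\bigoplus\Pic(X_i)\to\bigoplus\Pic(X_{ij})$ \cite[\S2]{Ft1}. A class
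is nef if and only if it is nef on every $X_i$. By Theorem \ref{nefthm},
we may fix the numerical types of all $X_i$ and $X_{ij}$. The restriction
maps preserve $L$ and nefness, so there are finitely many choices for
them.
\end{proof}

\end{document}
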